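\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Div}{div}
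\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Dominating perfectoid big Cohen-Macaulay algebras]{Dominating perfectoid big Cohen-Macaulay algebras via complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Schwede proved that their test ideals in mixed characteristic do not depend on the perfectoid big Cohen-Macaulay algebra used to define them, once that algebra is large enough. The underlying fact is that any set of such algebras maps to a common one. We give a short proof of both theorems from classical commutative algebra. It uses no tilting, almost mathematics, perfectoid spaces, prisms or algebra modifications, and it does not assume that big Cohen-Macaulay algebras exist. Along the way we prove Andr\'e's flatness lemma by iterating one explicit operation on complete intersections.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
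\tableofcontents

\section{Introduction}

To see that a multiplier ideal is independent of the resolution that computes it, one starts by dominating two resolutions by a third. Ma and Schwede \cite{MS} built a parallel theory for a complete local domain $R$ of mixed characteristic, with integral perfectoid big Cohen-Macaulay (BCM) algebras over the absolute integral closure $R^+$ in place of resolutions. To each such algebra $B$ they attach
\begin{itemize}
\item a parameter test submodule $\tau_B(\omega_R)$, which measures the failure of a form of rationality, and
\item test ideals $\tau_B(R,\Delta)$, which play the part of multiplier ideals.
\end{itemize}
We shorten ``integral perfectoid'' to ``perfectoid'', and we write $\tau_{\sB}$ for the intersection of the $\tau_B$ over all $B$. The first main theorem of \cite{MS} says that every large enough $B$ computes $\tau_{\sB}$. Our purpose is to give an elementary proof of it, including stability under perturbation.

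\begin{theoremA}[{Section~\ref{sec.test}; \cite[Theorems A and C]{MS}}]
Every complete local domain $R$ of mixed characteristic $(0,p)$ has a perfectoid BCM $R^+$-algebra $B_0$ with the following property. Whenever $B_0\to B$ is a map of perfectoid BCM $R^+$-algebras:
\begin{enumerate}
\item[(a)] $\tau_B(\omega_R)=\tau_{\sB}(\omega_R)$.
\item[(b)] If $R$ is normal, then $\tau_B(R,\Delta)=\tau_{\sB}(R,\Delta)$ for every $\bQ$-divisor $\Delta\geq 0$ with $K_R+\Delta$ $\bQ$-Cartier.
\item[(c)] For $(R,\Delta)$ as in {\rm (b)} and $0\neq g\in R$, we have $\tau_B(R,\Delta+\varepsilon\Div(g))=\tau_B(R,\Delta)$ for all small enough rational $\varepsilon>0$.
\end{enumerate}
\end{theoremA}

Most of the difficulty lies in the next statement, whose counterpart in characteristic $p$ is due to Dietz \cite{Dietz}.

\begin{theoremB}[{Theorem~\ref{thm.dominate}; \cite[Theorem G]{MS}}]
With $R$ as above, let $S$ be either $R$ or $R^+$. For every set $\{B_\gamma\}$ of perfectoid BCM $S$-algebras, some perfectoid BCM $R^+$-algebra receives an $S$-algebra map from each $B_\gamma$.
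\end{theoremB}

The proof of Theorem~B in \cite{MS} treats two algebras and one finite extension of $R$ at a time. It uses Andr\'e's flatness lemma \cite{AndreDSC} to produce an algebra that is almost perfectoid and almost Cohen-Macaulay. It then removes the word ``almost'' and passes to two direct limits by means of tilting and Dietz's theory of seeds. It also invokes the theorem of Andr\'e and Shimomoto \cite{AndreWF,Shimomoto}, which was proved with the perfectoid Abhyankar lemma. Part (c) of Theorem~A needs a further argument with partial algebra modifications.

Several of these steps have since been shortened. Gabber replaced algebra modifications by a localization of a product \cite{Gabber,GR}. BCM algebras can be constructed from the flatness lemma without almost purity; see \cite{MaNote,Dospinescu}. The perfectoidization functor of \cite{BS} gives another treatment of much of \cite[Section~4]{MS} in \cite[Appendix~A]{MSTWW}, and it leads to descriptions of $\tau_{\sB}$ and of the associated closure operation in terms of $R^+$ \cite{BMPSTWW,CLMST}. All the routes known to us pass through the flatness lemma. Its proofs in turn use perfectoid spaces \cite{AndreDSC,Bhatt}, prisms \cite[Theorem~7.14]{BS}, or tilting and $p$-integral closures \cite{GR}, \cite[Theorem~2.3.4]{CS}.

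The proof given here quotes no theorem about perfectoid rings. It has three steps.
\begin{enumerate}
\item We prove the flatness lemma directly. An equation $f=0$, where $f=g^p+pa$, follows from the two equations
\[
g=p^{1/p}Y,\qquad Y^p+a=0.
\]
Trading one equation for two in this way preserves complete intersections that are faithfully flat modulo $p$, and it kills the kernel of Frobenius. We iterate.
\item We show that a complete perfectoid BCM algebra maps to another one through an absolutely integrally closed domain, in which a prescribed multiplicative set stays nonzero.
\item We apply (2) once, to the tensor product of all the $B_\gamma$. The multiplicative set contains the divided differences of minimal polynomials of elements of $R^+$. This forces all the copies of $R^+$ to agree in the domain.
\end{enumerate}

We have not seen the argument of (1) in the literature. Its nearest relative is the proof in \cite{BS}, which forms a prismatic envelope and then its perfection. The other new point is the use of a prescribed multiplicative set in (2) and (3), which makes both limit arguments of \cite{MS} unnecessary. The remaining ideas are borrowed. Step (2) rests on Gabber's product construction. The fact that BCM algebras can be mapped to BCM domains is due to Dietz in characteristic $p$ \cite[Theorem~7.8]{Dietz} and to Gabber and Ramero in the perfectoid case (\cite{GR}; see \cite[Theorem~5.8]{NS}). From \cite{MS} we keep the plan of tensoring over a perfectoid extension of a regular subring and isolating the diagonal. As in \cite{MS} and \cite[Proposition~2.5.1]{AndreWF}, nontriviality comes from Hochster's solid algebras \cite{Hochster}. We prove each of these ingredients in the form that we need.

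Section~\ref{sec.prelim} fixes notation and lists the standard facts that we quote. Section~\ref{sec.flat} carries out step (1), and Section~\ref{sec.dominate} carries out steps (2) and (3). Theorem~A is deduced in Section~\ref{sec.test}. We do not revisit the other results of \cite{MS}, such as the restriction theorem.

\section{Preliminaries}
\label{sec.prelim}

Rings are commutative with $1$, and local rings are Noetherian. A regular sequence is required to generate a proper ideal. An infinite tensor product of algebras is the direct limit of the finite ones.

\begin{setting}
Throughout, $(R,\m,k)$ is a complete local domain of mixed characteristic $(0,p)$ and dimension $d$. By Cohen's structure theorem $R$ is module-finite over a subring
\[
A=C_k[[x_2,\dots,x_d]],
\]
where $C_k$ is a complete discrete valuation ring with uniformizer $p$ and residue field $k$. Put $x_1=p$, $\ux=x_1,\dots,x_d$ and $\n=(\ux)A$. For an $A$-algebra $T$, the word \emph{complete} and the notation $\widehat T$ refer to the $\n$-adic topology. On an $R$-algebra this is also the $\m$-adic topology.
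\end{setting}

\subsection{Regular sequences and big Cohen-Macaulay algebras}
An algebra over a local ring is \emph{BCM} if every system of parameters is a regular sequence on it. A \emph{BCM $R^+$-algebra} is an $R^+$-algebra that is BCM over $R$. The following facts are standard.

\begin{lemma}
\label{lem.standard}
\leavevmode
\begin{enumerate}
\item[(a)] If one system of parameters of a local ring is regular on an algebra, then the completion of that algebra at the maximal ideal is BCM.
\item[(b)] A BCM algebra over a regular local ring is faithfully flat.
\item[(c)] Let $t,f_1,\dots,f_r$ be a regular sequence on a ring $P$. Then it stays regular when its terms are raised to positive powers, and $t$ is a nonzerodivisor on $P/(f_1,\dots,f_r)$.
\item[(d)] Let $T\to C$ be a ring map and let $t\in T$ be a nonzerodivisor on both rings. If $T/t\to C/t$ is faithfully flat, then so is $T/t^n\to C/t^n$ for all $n\geq1$.
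\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Corollary~8.5.3]{BH}, part (b) is \cite[(6.7)]{HH}, and part (d) is the local criterion of flatness for a nilpotent ideal \cite[Theorem~22.3]{Matsumura}. The first half of (c) is \cite[Theorem~16.1]{Matsumura}. For the second half, if $ta=f_1b$ then $b\in tP$, and so $a\in f_1P$. Hence $t,f_2,\dots,f_r$ is regular on $P/f_1$, and we conclude by induction on $r$.
\end{proof}

By (a), a complete $R$-algebra is BCM over $R$ as soon as it is BCM over $A$. We use this without further mention.

\subsection{Perfectoid algebras}
It is convenient to have a name for the perfectoid condition without completeness.

\begin{definition}
Put $\varpi=p^{1/p}$. A $\bZ[p^{1/p^\infty}]$-algebra $T$ is \emph{preperfectoid} if it has no $p$-torsion and the Frobenius map $T/\varpi\to T/p$, $z\mapsto z^p$, is bijective. It is \emph{perfectoid} if in addition it is $p$-adically complete.
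\end{definition}

The second notion is the one called integral perfectoid in \cite[Section~2.1]{MS}. We record three consequences of the definition.
\begin{itemize}
\item The choice of roots of $p$ does not matter. Indeed, any $p$-th root of $p$ in a preperfectoid ring has the form $u\varpi$, and then $u^p=1$.
\item Preperfectoid rings are stable under products, localizations, direct limits, and the passage from $T$ to $T[Y^{1/p^\infty}]$.
\item Perfectoid rings are reduced. If $z^p=0$, then $z=\varpi z_1$ with $z_1^p=0$. Repeating this gives $z\in\bigcap_n\varpi^nT=0$.
\end{itemize}

The next lemma is a slight variant of \cite[Proposition~2.2.1]{AndreWF}. Write $I_n=(x_2^n,\dots,x_d^n)$.

\begin{lemma}
\label{lem.complete}
Let $T$ be an algebra over both $A$ and $\bZ[p^{1/p^\infty}]$ on which $\ux$ is regular. Suppose that Frobenius induces bijections
\begin{equation}
\label{eq.frob}
T/(\varpi,I_n)\longrightarrow T/(p,I_{pn})\qquad\text{for all } n\geq1,
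\end{equation}
as it does when $T$ is preperfectoid. Then $\widehat T$ is a perfectoid BCM $A$-algebra.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.standard}(a), $\widehat T$ is BCM, so it has no $p$-torsion. It is $\n$-adically complete, hence $p$-adically complete \cite[Tag 090T]{Stacks}. Let $t$ be $\varpi$ or $p$. By Lemma~\ref{lem.standard}(c), $t$ is a nonzerodivisor on $T/I_nT$, so the sequences
\[
0\to T/(t^n,I_n)\xrightarrow{\ t\ }T/(t^{n+1},I_n)\to T/(t,I_n)\to0
\]
are exact. The transition maps are surjective, so $\widehat T/t=\varprojlim_n T/(t,I_n)$. Thus $\widehat T/\varpi\to\widehat T/p$ is the inverse limit of the bijections \eqref{eq.frob}.
\end{proof}

\begin{example}
\label{ex.Ainfty}
Choose elements $u_j\in C_k$ whose residues form a $p$-basis of $k$; there are none if $k$ is perfect. Adjoining roots formally, put
\[
A_\infty=A[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}][u_j^{1/p^\infty}]_j,
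\]
and fix an $A$-algebra map $A_\infty\to R^+$.

The ring $A_\infty$ is the directed union of the finite free $A$-algebras $A'$ obtained by adjoining $p^e$-th roots of all the $x_i$ and of finitely many $u_j$. By $p$-independence, $A'/(x_1^{1/p^e},\dots,x_d^{1/p^e})$ is a field. So each $A'$ is a regular local ring with system of parameters $\ux$. Moreover
\[
A_\infty/(p,I_n)\cong k^{1/p^\infty}[X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}]/(X_1,X_2^n,\dots,X_d^n),
\]
with $\varpi$ corresponding to $X_1^{1/p}$. Hence $A_\infty$ satisfies \eqref{eq.frob}, and $\widehat{A_\infty}$ is a perfectoid BCM $A$-algebra.
\end{example}

\section{Adjoining roots to perfectoid algebras}
\label{sec.flat}

In this section we prove Andr\'e's flatness lemma. We use the sharper formulation of \cite{GR,BS}, in which flatness holds exactly and not just in the almost sense. Completeness plays no role.

\begin{theorem}
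\label{thm.flat}
Let $T$ be a preperfectoid ring with $T\neq pT$. There is a preperfectoid $T$-algebra $T'$ such that $T'/p$ is faithfully flat over $T/p$ and every nonconstant monic polynomial over $T'$ has a root in $T'$.
\end{theorem}

\begin{proof}
Call a $T$-algebra $C$ \emph{admissible} if
\begin{itemize}
\item $C/p$ is faithfully flat over $T/p$, and
\item $C\cong P/(f_1,\dots,f_r)$, where $P$ is a preperfectoid $T$-algebra and $p,f_1,\dots,f_r$ is a regular sequence on $P$.
\end{itemize}
Such a $C$ has no $p$-torsion by Lemma~\ref{lem.standard}(c), and the Frobenius map $C/\varpi\to C/p$ is surjective. It remains to deal with its kernel.

\begin{claim}
\label{clm.double}
Every admissible $C$ has a $T$-algebra map to an admissible $C'$ that sends each $z$ with $z^p\in pC$ into $\varpi C'$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $f_i=g_i^p+pa_i$ with $g_i,a_i\in P$, and put
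\[
P'=P[Y_1^{1/p^\infty},\dots,Y_r^{1/p^\infty}],\qquad
C'=P'/(g_i-\varpi Y_i,\ Y_i^p+a_i)_{1\leq i\leq r}.
\]
In $C'$ we have $f_i=p(Y_i^p+a_i)=0$, so $P\to C'$ factors through $C$.

The Frobenius isomorphism $P/\varpi\to P/p$ sends $g_i$ to $f_i$, and it is compatible with the Frobenius isomorphism $T/\varpi\to T/p$. Transporting structure along it, we find that
\begin{enumerate}
\item[(i)] $g_1,\dots,g_r$ is a regular sequence on $P/\varpi$;
\item[(ii)] $Q=P/(\varpi,g_1,\dots,g_r)$ is faithfully flat over $T/\varpi$;
\item[(iii)] if $z\in P$ and $z^p\in(p,f_1,\dots,f_r)$, then $z\in(\varpi,g_1,\dots,g_r)$.
\end{enumerate}
Since $g_i=\varpi Y_i$ in $C'$, (iii) shows that $C\to C'$ has the required property.

We check that $C'$ is admissible. The ring $P'$ is preperfectoid and is free over the polynomial ring $P[Y_1,\dots,Y_r]$. Modulo $\varpi$, the equations of $C'$ are $g_1,\dots,g_r$, followed by monic polynomials in separate variables. So by (i) the sequence
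\[
\varpi,\ g_1-\varpi Y_1,\ \dots,\ g_r-\varpi Y_r,\ Y_1^p+a_1,\ \dots,\ Y_r^p+a_r
\]
is regular on $P'$, and $C'/\varpi$ is a nonzero free $Q$-module. By Lemma~\ref{lem.standard}(c), the sequence stays regular with $p=\varpi^p$ in place of its first term, and $\varpi$ is a nonzerodivisor on $C'$. By (ii), $C'/\varpi$ is faithfully flat over $T/\varpi$. Hence $C'/p$ is faithfully flat over $T/p$ by Lemma~\ref{lem.standard}(d).
\end{proof}

Let $f\in T[X]$ be monic and nonconstant. Then $C_0=T[X^{1/p^\infty}]/(f)$ is admissible, and Claim~\ref{clm.double} yields a chain $C_0\to C_1\to C_2\to\cdots$. On its direct limit Frobenius is injective as well as surjective. So the limit is a preperfectoid $T$-algebra that is faithfully flat modulo $p$ and contains a root of $f$.

Being preperfectoid and faithfully flat modulo $p$ is preserved by composition and by direct limits. Well-order the nonconstant monic polynomials over $T$ and treat them one after another. We obtain such an algebra $T_1$ over $T$ in which all of them have roots. Construct $T_2$ from $T_1$ in the same way, and so on. Then $T'=\varinjlim_n T_n$ is as required.
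\end{proof}

\section{A common target for perfectoid big Cohen-Macaulay algebras}
\label{sec.dominate}

This section is devoted to Theorem~B. We begin with Gabber's construction \cite{Gabber}, indexed by an arbitrary directed preordered set.

\begin{lemma}[Gabber]
\label{lem.gabber}
Let $T$ be a preperfectoid $A$-algebra on which $\ux$ is regular, and let $(c_i)_{i\in I}$ be elements of $T$ indexed by a directed set. Suppose that for each $n$ we have $c_i^n\notin\n T$ for all large $i$. Then $T$ has an $A$-algebra map to a complete perfectoid BCM $A$-algebra $B$ such that, for every ideal $J\subseteq A$ and every $b\in T$,
\[
c_ib\in JT\ \text{ for all large } i\quad\Longrightarrow\quad b\in JB.
\]
\end{lemma}

\begin{proof}
Map $T$ diagonally to $\Pi=\prod_{i\in I}T$. Ideals of $A$ are finitely generated, so $J\Pi=\prod_i JT$ for every $J$. In particular $\ux$ is regular on $\Pi$. Let $\Sigma\subseteq\Pi$ be the multiplicative set of all $(s_i)$ for which there is an $n\geq0$ with $s_i=c_i^n$ for all large $i$. By hypothesis $\Sigma$ does not meet $\n\Pi$, so $\ux$ is still regular on the preperfectoid ring $\Sigma^{-1}\Pi$. Its completion $B$ is a perfectoid BCM $A$-algebra by Lemma~\ref{lem.complete}.

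Suppose that $c_ib\in JT$ for $i\geq i_0$. Put $s_i=c_i$ for $i\geq i_0$ and $s_i=0$ otherwise. Then $s=(s_i)$ lies in $\Sigma$ and $sb\in J\Pi$, so $b\in JB$.
\end{proof}

Combining this with Theorem~\ref{thm.flat} lets us kill a minimal prime.

\begin{proposition}
\label{prop.domain}
Let $T$ be a complete perfectoid BCM $A$-algebra, and let $W\subseteq T$ be a multiplicative set with $0\notin W$. There are $A$-algebra maps
\[
T\longrightarrow D\longrightarrow B
\]
such that $D$ is a domain over which every monic polynomial splits, no element of $W$ maps to zero in $D$, and $B$ is a complete perfectoid BCM $A$-algebra.
\end{proposition}

\begin{proof}
Take $T\to T'$ as in Theorem~\ref{thm.flat}. Since $T'$ has no $p$-torsion and $T'/p$ is faithfully flat over $T/p$, the sequence $\ux$ is regular on $T'$. Put $N=\bigcap_n\n^nT'$. The ring $T'/N$ embeds in $\widehat{T'}$, which is perfectoid by Lemma~\ref{lem.complete}. So $N$ is a radical ideal.

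By Lemma~\ref{lem.standard}(d) the map $T/p^n\to T'/p^n$ is faithfully flat, so its base change $T/\n^nT\to T'/\n^nT'$ is injective. As $T$ is complete, $T\to T'/N$ is injective. Thus the image of $W$ is disjoint from $N$, and hence from some prime $\q$ that is minimal over $N$. The domain $D=T'/\q$ has the stated properties, and it remains to map it to a BCM algebra.

Let $I$ be the set of pairs $(s,n)$ with $s\in T'\setminus\q$ and $n\geq1$. It is directed if we declare $(s,n)\leq(s',n')$ when $s$ divides $s'$ and $n\leq n'$. Given $(s,n)$, choose $m\geq1$ with $s\notin\n^mT'$, and then choose $c_{s,n}\in T'$ with
\[
c_{s,n}^{\,mn}=s.
\]
Then $c_{s,n}^{\,j}\notin\n T'$ for all $j\leq n$. So Lemma~\ref{lem.gabber} applies and gives a map $T'\to B$.

Let $b\in\q$. Since $N$ is radical and $\q$ is minimal over it, $s_0b\in N$ for some $s_0\notin\q$. If $s_0$ divides $s$, then a power of $c_{s,n}b$ is a multiple of $s_0b$, and so $c_{s,n}b\in N$. Taking for $J$ each power of $\n$ in turn, we get $b\in\bigcap_j\n^jB=0$. Thus $T'\to B$ factors through $D$.
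\end{proof}

The case $W=\{1\}$ already recovers the existence theorem of \cite{AndreWF,Shimomoto}.

\begin{corollary}
\label{cor.plus}
Let $S$ be either $A$ or $R$. Every perfectoid BCM $S$-algebra $T$ has an $S$-algebra map to a perfectoid BCM $R^+$-algebra. In particular, perfectoid BCM $R^+$-algebras exist.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.complete} we may assume that $T$ is complete. Apply Proposition~\ref{prop.domain} with $W=\{1\}$. Since $R^+$ is integral over $S$, the map $S\to D$ extends to a map from $R^+$ to an algebraic closure of the fraction field of $D$. The image lies in $D$ because monic polynomials split over $D$. This makes $B$ an $R^+$-algebra. For the last assertion take $S=A$ and $T=\widehat{A_\infty}$.
\end{proof}

To use a larger $W$ we need to know that its elements survive completion. The argument for this comes from the theory of solid closure \cite{Hochster}.

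\begin{lemma}
\label{lem.solid}
Let $U$ be the tensor product over $R^+$ of a nonempty set of BCM $R^+$-algebras. No nonzero element of $R^+$ maps into $\bigcap_n\n^nU$.
\end{lemma}

\begin{proof}
Every nonzero element of $R^+$ divides a nonzero element of $A$. So it is enough to show that if $0\neq a\in A$ maps into $\n^nU$, then $a\in\n^n$. The containment already holds in a ring
\[
U_0=B_1\otimes_S\cdots\otimes_SB_t,
\]
where $B_1,\dots,B_t$ are finitely many of the given algebras and $S\subseteq R^+$ is module-finite over $A$.

We construct an $A$-linear map $\psi\colon U_0\to A$ with $\psi(1)\neq0$. Let $E$ be the injective hull of $k$ over $A$. By Lemma~\ref{lem.standard}(b), $E\to E\otimes_AB_i$ is injective. Taking Matlis duals gives an $A$-linear map $\lambda_i\colon B_i\to A$ with $\lambda_i(1)=1$. The $S$-module $\Hom_A(S,A)$ is finitely generated and torsion-free of rank one, so it embeds in $S$. Hence $b\mapsto(s\mapsto\lambda_i(sb))$ defines an $S$-linear map
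\[
\phi_i\colon B_i\to\Hom_A(S,A)\hookrightarrow S\qquad\text{with }\phi_i(1)\neq0.
\]
As $S$ is a domain, $\phi=\phi_1\otimes\cdots\otimes\phi_t\colon U_0\to S$ satisfies $\phi(1)\neq0$. As $S$ is finite and torsion-free over $A$, some $A$-linear map $S\to A$ is nonzero on $\phi(1)$. Let $\psi$ be the composite.

For every $j$ we have $a^j\in\n^{nj}U_0$, and so $a^j\psi(1)\in\n^{nj}$. The $\n$-adic order is a valuation on the regular local ring $A$, so $j\ord(a)+\ord(\psi(1))\geq nj$ for all $j$. Therefore $\ord(a)\geq n$.
\end{proof}

We can now prove Theorem~B.

\begin{theorem}
\label{thm.dominate}
Let $S$ be either $R$ or $R^+$, and let $\{B_\gamma\}$ be a set of perfectoid BCM $S$-algebras. Some perfectoid BCM $R^+$-algebra $B$ receives an $S$-algebra map from each $B_\gamma$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor.plus} we may assume that the set is nonempty and that $S=R^+$. By Lemma~\ref{lem.complete} we may assume that each $B_\gamma$ is complete. Let $T$ be the tensor product of all the $B_\gamma$ over $A_\infty$, and let $U$ be their tensor product over $R^+$. Using the natural map $T\to U$, define
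\[
W=\{w\in T\mid w\text{ has the same image in $U$ as some nonzero element of }R^+\}.
\]
This is a multiplicative set. By Lemma~\ref{lem.solid}, none of its elements maps to zero in $\widehat T$. In particular $T\neq\n T$.

By Lemma~\ref{lem.standard}(a) and (b), each $B_\gamma$ is flat over each of the regular local rings $A'$ of Example~\ref{ex.Ainfty}, hence over their union $A_\infty$. So $T$ is flat over $A_\infty$ and over $A$, and $\ux$ is regular on $T$. The maps \eqref{eq.frob} are isomorphisms for $A_\infty$ and for every $B_\gamma$, and therefore for the tensor product $T$. By Lemma~\ref{lem.complete}, $\widehat T$ is a perfectoid BCM $A$-algebra. Apply Proposition~\ref{prop.domain} to $\widehat T$ and the image of $W$ to obtain maps $\widehat T\to D\to B$.

It remains to show that the composite $R^+\to B_\gamma\to D$ does not depend on $\gamma$. Let $r\in R^+$, let $F\in A[X]$ be its minimal polynomial, and write
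\[
F(X)-F(Y)=(X-Y)\,G(X,Y),\qquad G\in A[X,Y].
\]
Let $r_\gamma$ be the image of $r$ under $R^+\to B_\gamma\to T$. For any two indices $\gamma$ and $\delta$ we have $F(r_\gamma)=F(r_\delta)=0$, and so
\[
(r_\gamma-r_\delta)\,G(r_\gamma,r_\delta)=0.
\]
The element $G(r_\gamma,r_\delta)$ has the same image in $U$ as $G(r,r)=F'(r)$, which is nonzero because $R^+$ has characteristic zero. So $G(r_\gamma,r_\delta)$ lies in $W$, and it is nonzero in the domain $D$. Hence $r_\gamma=r_\delta$ in $D$. The common map $R^+\to D\to B$ makes $B$ a perfectoid BCM $R^+$-algebra for which every $B_\gamma\to B$ is $R^+$-linear.
\end{proof}

\section{Parameter test submodules and test ideals of pairs}
\label{sec.test}

We recall the objects of \cite[Sections 5 and 6]{MS} and deduce Theorem~A. Annihilators in $\omega_R$ are taken with respect to the Matlis duality between $\omega_R$ and $H^d_\m(R)$.

\begin{definition}
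Let $B$ be a perfectoid BCM $R^+$-algebra. For $0\neq h\in R^+$ put
\[
0^{B,h}=\ker\big(H^d_\m(R)\xrightarrow{\ h\ }H^d_\m(B)\big).
\]
Then $\tau_B(\omega_R)=\Ann_{\omega_R}0^{B,1}$. If $R$ is normal and $\Gamma\geq0$ is a $\bQ$-divisor with $n\Gamma=\Div(f)$, then $\tau_B(\omega_R,\Gamma)=\Ann_{\omega_R}0^{B,f^{1/n}}$. Finally, fix $K_R\geq0$ and $\omega_R=R(K_R)$. If $\Delta\geq0$ and $K_R+\Delta$ is $\bQ$-Cartier, then $\tau_B(R,\Delta)=\tau_B(\omega_R,K_R+\Delta)$.
\end{definition}

All of these depend on $B$ only through the $R^+$-module
\[
Z_B=\ker\big(H^d_\m(R^+)\to H^d_\m(B)\big),
\]
so we can treat all divisors at once. Let $Z\subseteq H^d_\m(R^+)$ be the union of the $Z_B$ over all perfectoid BCM $R^+$-algebras $B$.

\begin{proposition}
\label{prop.kernel}
\leavevmode
\begin{enumerate}
\item[(a)] There is a perfectoid BCM $R^+$-algebra $B_0$ such that $Z_B=Z$ whenever $B_0\to B$ is a map of perfectoid BCM $R^+$-algebras.
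\item[(b)] Let $\eta\in H^d_\m(R^+)$ and $0\neq g\in R^+$. If $g^{1/p^e}\eta\in Z$ for all $e$, then $\eta\in Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For each $\eta\in Z$ choose $B_\eta$ with $\eta\in Z_{B_\eta}$. Theorem~\ref{thm.dominate} gives an algebra $B_0$ that receives $R^+$-algebra maps from all the $B_\eta$. Then $Z\subseteq Z_{B_0}\subseteq Z_B\subseteq Z$.

(b) Write $\eta=[z/(x_1\cdots x_d)^t]$ with $z\in R^+$, and put $J=(x_1^t,\dots,x_d^t)A$. Since $\ux$ is regular on any BCM algebra $B$, a class of this form vanishes in $H^d_\m(B)$ exactly when its numerator lies in $JB$. So by (a) the elements $c_e=g^{1/p^e}$ satisfy $c_ez\in JB_0$ for all $e$.

By Lemma~\ref{lem.solid} we have $g\notin\n^mB_0$ for some $m$. Hence $c_e^n\notin\n B_0$ as soon as $p^e\geq mn$. Lemma~\ref{lem.gabber} now gives a map from $B_0$ to a complete perfectoid BCM algebra $B'$ with $z\in JB'$. Regarding $B'$ as an $R^+$-algebra through $B_0$, we get $\eta\in Z_{B'}\subseteq Z$.
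\end{proof}

\begin{proof}[Proof of Theorem~A]
Take $B_0\to B$ as in Proposition~\ref{prop.kernel}(a). For every $0\neq h\in R^+$ we have
\[
0^{B,h}=\{\eta\in H^d_\m(R)\mid h\eta\in Z\}=\bigcup_{B'}0^{B',h},
\]
where $B'$ runs over all perfectoid BCM $R^+$-algebras. Taking annihilators gives (a) and (b).

Now let $0\neq g\in R$. For rational $\varepsilon>0$, the submodules $0^{B,hg^\varepsilon}$ of $H^d_\m(R)$ contain $0^{B,h}$ and shrink as $\varepsilon$ decreases. By Proposition~\ref{prop.kernel}(b), applied to the classes $h\eta$, their intersection is $0^{B,h}$. Since $H^d_\m(R)$ is Artinian,
\[
0^{B,hg^\varepsilon}=0^{B,h}\qquad\text{for all small enough }\varepsilon>0.
\]
Choose $h=f^{1/n}$, where $n(K_R+\Delta)=\Div(f)$. Taking annihilators gives (c).
\end{proof}

\begin{remark}
This also gives the precise forms of Theorem~A in \cite[Propositions~5.7, 6.4 and~6.10]{MS}. The proof applies unchanged to $\tau_B(\omega_R,\Gamma)$ for every effective $\bQ$-Cartier divisor $\Gamma$. By Corollary~\ref{cor.plus}, $\tau_{\sB}(\omega_R)$ is the same whether it is defined with perfectoid BCM $R$-algebras or with perfectoid BCM $R^+$-algebras. Finally, by Proposition~\ref{prop.kernel}, a class of $H^d_\m(R)$ that is killed by all the $g^{1/p^e}$ in some $H^d_\m(B')$, where $0\neq g\in R^+$, is already zero in $H^d_\m(B_0)$.
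\end{remark}

\end{document}
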